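\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Short recurrences for non-Hermitian linear systems: \\
Random shadow vectors and weak condition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

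\begin{document}
\maketitle

\begin{abstract}
The biconjugate gradient method (BiCG) solves a non-Hermitian linear system with a fixed amount of work and storage per step, but an unlucky shadow vector can make it break down or converge arbitrarily badly. Such vectors are known to be exceptional. Nevertheless, the available error bounds contain quantities that are only known after the run, and it is a long-standing question whether any short recurrence produces provably near-optimal approximations. We address this question, in exact arithmetic, with tools that were developed for singular eigenvalue problems. For a diagonalizable matrix and a Gaussian shadow vector, we prove that the $k$th BiCG iterate satisfies the classical min-max bound of GMRES with probability $1-\delta$, up to a factor $7(2k+1)^2/\sqrt{\delta}$ and one more power of the eigenvector condition number. In particular, for normal matrices BiCG is worst-case optimal up to a factor that depends neither on the matrix nor on its size. For an arbitrary invertible $n\times n$ matrix $A$, we show that a small random perturbation of $4n$ entries of $\diag(A,A^T)$ leads to a short recurrence that satisfies the pseudospectral bound of GMRES up to a polynomial factor.
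\end{abstract}

\section{Introduction}

The subject of this paper is the iterative solution of a \emph{linear system}
\begin{equation}\label{eq:system}
  Ax=b,
\end{equation}
where $A\in\C^{n\times n}$ is invertible and, in general, not Hermitian. Starting from $x_0=0$, a Krylov subspace method produces iterates $x_k\in\spn\{b,Ab,\dots,A^{k-1}b\}$. The residual then equals $q(A)b$ for a polynomial $q$ from the set $\Pol_k$ of polynomials of degree at most $k$ with $q(0)=1$. GMRES~\cite{SaadSchultz} selects the polynomial that gives the smallest residual. If $A$ has an eigenvector matrix $X$ and spectrum $\Lambda(A)$, this yields
\begin{equation}\label{eq:gmres}
 \|r_k^{\mathrm{GMRES}}\|\le \kappa(X)\,M_k(\Lambda(A))\,\|b\|,\qquad
 M_k(\Omega):=\min_{q\in\Pol_k}\max_{z\in\Omega}|q(z)|,
\end{equation}
with $\kappa(X)=\|X\|\|X^{-1}\|$. For normal $A$ and unitary $X$, the bound is attained by some $b$; see~\cite{GreenbaumGurvits}. For highly nonnormal $A$ one replaces the spectrum by a pseudospectrum~\cite{TrefethenEmbree}.

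The price of optimality is that the work and storage of a GMRES step grow with $k$. Faber and Manteuffel~\cite{FaberManteuffel} proved that optimal iterates can be generated by a short recurrence of conjugate gradient type only for a narrow class of matrices, which excludes even most normal matrices. Their theorem leaves open whether a short recurrence can generate \emph{near-optimal} iterates. Greenbaum devotes a chapter of her book to this question~\cite[Chapter~6]{GreenbaumBook}.

The natural candidates are the \emph{biconjugate gradient method} (BiCG)~\cite{Lanczos,Fletcher} and its relatives, such as QMR~\cite{FreundNachtigal} and CGS~\cite{SonneveldCGS}. They depend on an auxiliary \emph{shadow vector}, and a bad choice can cause a division by zero or an arbitrarily large error. In fact, for about $n/2$ steps essentially any three-term recurrence is reproduced by some shadow vector~\cite{GreenbaumLeft}. Joubert~\cite{Joubert} showed that exact breakdown is a nongeneric event, but this says nothing about the size of the error. The quantitative bounds that we know of involve the condition number of the Lanczos basis~\cite{Nachtigal}, an inf-sup constant of the generated subspaces~\cite{BankChan}, or similar computed quantities~\cite{TongYe}, and no a priori estimate is provided for these. Closest to our work is Sonneveld's statistical explanation of the convergence of IDR($s$)~\cite{SonneveldIDR}. It models the test space by independent Gaussian vectors, which is appropriate for many shadow vectors but not for the Krylov subspace generated by a single one. Sketched GMRES~\cite{NakatsukasaTropp} also relies on unstructured randomness. It is near-optimal, but it solves a growing least-squares problem and has to store or regenerate its basis.

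A similar gap between worst-case and typical behavior is known from \emph{singular eigenvalue problems}. There, the sensitivity of an eigenvalue is a quotient of two nested determinants, and it is infinite for exceptional perturbations. Lotz and Noferini~\cite{LotzNoferini} replaced the worst case by a quantile, the \emph{$\delta$-weak condition number}. Kressner and \v{S}ain Glibi\'c~\cite{KressnerSainGlibic} turned this into a design principle: introduce randomness on purpose, run a standard solver without protecting it against the exceptional case, and justify the outcome by tail bounds for the quotient of determinants.

We apply this principle to~\eqref{eq:system} and obtain the following results.
\begin{enumerate}
\item[(C1)] Theorem~\ref{t:main} shows that, with a Gaussian shadow vector, the unmodified BiCG method satisfies a bound of the form~\eqref{eq:gmres} for every $b$, with probability $1-\delta$. The additional factor is $7(2k+1)^2\kappa(X)/\sqrt\delta$ and does not depend on $n$. Corresponding bounds hold in real arithmetic and for CGS and QMR. To the best of our knowledge, these are the first a priori bounds of this kind, even for normal matrices.
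\item[(C2)] For right-hand sides that are not nearly orthogonal to a left eigenspace, Section~\ref{sec:comparison} compares BiCG with the actual GMRES residual and excludes near breakdowns of the two-sided Lanczos process.
\item[(C3)] Theorem~\ref{t:general} removes all assumptions on the eigenvectors by means of a small random perturbation, while retaining a short recurrence with $O(n)$ storage.
\end{enumerate}
The link to~\cite{KressnerSainGlibic,LotzNoferini} is that the BiCG error is also governed by a quotient of two nested determinants of a Gaussian matrix. Our matrix is a Hankel matrix with correlated entries, so the unitary invariance used in these works is not available, and we estimate a logarithmic derivative instead. The resulting inequality~\eqref{eq:key} bounds the \emph{square} of the BiCG polynomial in terms of the polynomial itself, and a Cauchy--Schwarz argument closes the loop. For (C3) we adapt an argument of Banks, Kulkarni, Mukherjee, and Srivastava~\cite{BKMS}; related work on regularizing perturbations is discussed in Section~\ref{sec:diagonal}.

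Two limitations should be kept in mind. Like the Faber--Manteuffel theorem, all our results concern exact arithmetic. Moreover, near-optimality is measured against the min-max bound, or against GMRES for a generic or slightly perturbed right-hand side. Example~1 in Section~\ref{sec:examples} shows that BiCG with a Gaussian shadow vector cannot be near-optimal for each individual $b$.

\section{Definitions and preliminaries}

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm and $b\ne0$. A standard Gaussian vector has independent entries with density $e^{-|z|^2}/\pi$ in the complex case and $e^{-z^2/2}/\sqrt{2\pi}$ in the real case. We let $\chi$ denote the monic polynomial of smallest degree with $\chi(A)b=0$, and $\nu$ its degree. Since $A$ is invertible, $\chi(0)\neq0$ and the vector $x=A^{-1}b$ has the same minimal polynomial.

\begin{algorithm}[H]
\caption{BiCG}\label{a:bicg}
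\begin{algorithmic}[1]
\REQUIRE Matrix $A$, right-hand side $b$, shadow vector $\tilde r_0$
\STATE $x_0=0$, $r_0=p_0=b$, $\tilde p_0=\tilde r_0$
\FOR{$k=0,1,\dots$ while $r_k\neq0$}
\STATE $\alpha_k=\tilde r_k^*r_k/\tilde p_k^*Ap_k$, \quad $x_{k+1}=x_k+\alpha_kp_k$
\STATE $r_{k+1}=r_k-\alpha_kAp_k$, \quad $\tilde r_{k+1}=\tilde r_k-\overline{\alpha_k}A^*\tilde p_k$
\STATE $\beta_k=\tilde r_{k+1}^*r_{k+1}/\tilde r_k^*r_k$, \quad $p_{k+1}=r_{k+1}+\beta_kp_k$, \quad $\tilde p_{k+1}=\tilde r_{k+1}+\overline{\beta_k}\tilde p_k$
\ENDFOR
\end{algorithmic}
\end{algorithm}

We use the following standard description of Algorithm~\ref{a:bicg}; see~\cite{Gutknecht,Joubert}. Suppose that the Hankel matrices $[\tilde r_0^*A^{s+i+l}b]_{i,l=0}^{j-1}$ are invertible for $s=0,1$ and $j=1,\dots,k$. Then the first $k$ steps are well defined, and
\begin{equation}\label{eq:bicgpoly}
 r_k=\pi_k(A)b,\qquad x-x_k=\pi_k(A)x,
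\end{equation}
where $\pi_k$ is the unique element of $\Pol_k$ with $\tilde r_0^*A^i\pi_k(A)b=0$ for $i=0,\dots,k-1$. In particular, $r_\nu=0$, and we set $x_k=x$ for $k>\nu$. The CGS method~\cite{SonneveldCGS} is a short recurrence that produces the residual $\pi_k(A)^2b$ and the error $\pi_k(A)^2x$.

Given a standard Gaussian vector $w$, we consider two shadow vectors, each paired with a reference vector $v$:
\begin{equation}\label{eq:choices}
 \tilde r_0=w,\ \ v=x\qquad\text{or}\qquad \tilde r_0=A^*w,\ \ v=b.
\end{equation}
The first will give bounds for the error and the second, known from the BiCR method~\cite{Sogabe}, bounds for the residual. In both cases $\tilde r_0^*b=w^*Av$ and, more generally, $\tilde r_0^*A^ib=w^*A^{i+1}v$. The conditions on $\pi_k$ therefore read
\begin{equation}\label{eq:orth}
 w^*A^i\pi_k(A)v=0,\qquad i=1,\dots,k.
\end{equation}
The next lemma implies that breakdown has probability zero. Results of this type go back to~\cite{Joubert}; we include a short proof.

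\begin{lemma}\label{l:generic}
Let $v\in\{x,b\}$, $s\ge0$, and $1\le j\le\nu$. Then $\det[w^*A^{s+i+l}v]_{i,l=0}^{j-1}$ is a nonzero polynomial in the entries of $\overline w$. Hence, it is almost surely nonzero for a real or complex standard Gaussian vector $w$.
\end{lemma}
\begin{proof}
Choose a monic divisor $\psi$ of $\chi$ of degree $j$, and let $L(p)$ be the coefficient of $z^{j-1}$ in the remainder of $p$ modulo $\psi$. If $p(A)v=0$ then $\chi$ divides $p$ and $L(p)=0$. Thus, there is $w\in\C^n$ with $L(p)=w^*p(A)v$ for all $p$. The matrix $[L(z^{i+l})]_{i,l=0}^{j-1}$ is anti-triangular with ones on the anti-diagonal, so the bilinear form $L(p\tilde p)$ is nondegenerate on $\C[z]/(\psi)$. The same holds for $L(z^sp\tilde p)$ because $\psi(0)\neq0$ makes multiplication by $z$ invertible.
\end{proof}

Avoiding an exact breakdown does not make the error small.

\begin{example}\label{e:two}
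Let $A=\diag(1,-1)$, $b=[1,1]^T$, and $\tilde r_0=w\in\C^2$. Then
\[
 \alpha_0=\frac{\overline w_1+\overline w_2}{\overline w_1-\overline w_2},\qquad
 \frac{\|x-x_1\|^2}{\|x\|^2}=1+|\alpha_0|^2,
\]
which is unbounded, although $M_1(\Lambda(A))=1$. For a standard Gaussian $w$, the numerator and denominator of $\alpha_0$ are independent and $\Prob(|\alpha_0|^2\ge t)=1/(1+t)$. Hence, the relative error exceeds $1/\sqrt\delta$ with probability exactly $\delta$.
\end{example}

\subsection{$\delta$--weak condition number}

Let $f=f_1/f_2$ be a quotient of nonzero homogeneous polynomials in $d$ variables. Its relative condition number at a point $u$ with $f_1(u)f_2(u)\ne0$ is
\[
 \cond_f(u):=\frac{\|u\|\,\|\nabla f(u)\|}{|f(u)|},\qquad \nabla f=\Big[\frac{\partial f}{\partial u_1},\dots,\frac{\partial f}{\partial u_d}\Big]^T.
\]
This quantity is invariant under scaling of $u$, and it blows up near zeros and poles of $f$. We adapt the definition from~\cite{LotzNoferini}, with the argument of $f$ taking the role of the random perturbation direction.

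\begin{definition}
For $0<\delta<1$ and a standard Gaussian vector $u$, the $\delta$--weak condition number of $f$ is
\[
 \kappa_w(\delta):=\inf\{t\in\R:\ \Prob(\cond_f(u)<t)\ge1-\delta\}.
\]
\end{definition}

\subsection{The BiCG polynomial and a Schur complement}\label{sec:schur}

Fix $v\in\{x,b\}$ and $0\le k<\nu$. Let $Q\in\C^{n\times d}$ have orthonormal columns whose span contains $v,Av,\dots,A^{2k}v$, and define the Hankel matrix
\[
 H(u):=\big[u^TQ^*A^{i+l}v\big]_{i,l=0}^k,\qquad u\in\C^d.
\]
For $u=Q^T\overline w$ its entries are $w^*A^{i+l}v$. If $w$ is standard Gaussian then so is $u$, where we take $Q$ real if $A,b,w$ are real. For $j\in\{0,k\}$, let $H_j(u)$ arise from $H(u)$ by deleting the row and column with index $j$, and consider the Schur complement
\begin{equation}\label{eq:h}
 h(u):=\frac{\det H(u)}{\det H_j(u)}.
\end{equation}
The two determinants are homogeneous of degrees $k+1$ and $k$, and they are nonzero polynomials by Lemma~\ref{l:generic}. The following identities express the stationarity of the error in Gauss quadrature, which is classical; see, e.g.,~\cite{StrakosTichy}.

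\begin{lemma}\label{l:schur}
Let $u=Q^T\overline w$ be such that both determinants in~\eqref{eq:h} are nonzero. Let $p$ be the polynomial of degree at most $k$ whose coefficient of $z^j$ is one and which satisfies $w^*A^ip(A)v=0$ for all $i\in\{0,\dots,k\}\setminus\{j\}$. Then
\[
 h(u)=w^*q(A)p(A)v,\qquad \|\nabla h(u)\|=\|p(A)^2v\|,
\]
where $q$ is any polynomial of degree at most $k$ whose coefficient of $z^j$ is one.
\end{lemma}
\begin{proof}
We identify polynomials with their coefficient vectors and let $e_0,\dots,e_k$ denote the unit vectors. Cramer's rule gives $e_j^TH^{-1}e_j=1/h$, so the conditions on $p$ are equivalent to $p=hH^{-1}e_j$. It follows that $w^*q(A)p(A)v=q^THp=h\,q^Te_j=h$. Now differentiate $e_j^TH^{-1}e_j=1/h$ in a direction $\dot u$. Since $H$ is linear in $u$ and $H=H^T$, we get
\[
 \dot u^T\nabla h=h^2\,e_j^TH^{-1}H(\dot u)H^{-1}e_j=p^TH(\dot u)p=\dot u^TQ^*p(A)^2v.
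\]
Therefore $\nabla h=Q^*p(A)^2v$, and $p(A)^2v$ lies in the range of $Q$.
\end{proof}

By~\eqref{eq:orth}, the choice $j=0$ gives $p=\pi_k$. The choice $j=k$ gives the monic polynomials of the two-sided Lanczos process.

\section{$\delta$--weak condition number and convergence of BiCG}

In this section we bound the weak condition number of~\eqref{eq:h} and convert the bound into a convergence result. We have no control over the correlations between the entries of $H(u)$, which depend on $A$ and $b$. We will thus use nothing about $h$ except for its degree and the number of its variables.

\subsection{Upper bound for $\delta$--weak condition number}

\begin{theorem}\label{t:weak}
Let $f=f_1/f_2$ be a quotient of nonzero homogeneous polynomials in $d$ variables with $\deg f_1+\deg f_2\le m$, where $m\ge1$. For a complex standard Gaussian vector $u$ and $t>0$,
\[
 \Prob(\cond_f(u)\ge t)\le\frac{44\,d^2m^2}{t^2},\qquad\text{and hence}\qquad \kappa_w(\delta)\le\frac{7dm}{\sqrt\delta}.
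\]
If $f_1,f_2$ have real coefficients and $u$ is a real standard Gaussian vector, then $\Prob(\cond_f(u)\ge t)\le25\,dm^2/t$ and $\kappa_w(\delta)\le25\,dm^2/\delta$.
\end{theorem}

The proof rests on a one-dimensional estimate, in the spirit of classical results on logarithmic derivatives of polynomials~\cite{MacintyreFuchs}.

\begin{lemma}\label{l:line}
Let $\zeta_1,\dots,\zeta_m\in\C$, $s>0$, and let $z$ be a standard Gaussian scalar. Then
\[
 \Prob\Big(\sum_{i=1}^m\frac1{|z-\zeta_i|}\ge s\Big)\le
 \begin{cases}4m^2/s^2&\text{if $z$ is complex},\\ 0.8\,m^2/s&\text{if $z$ is real}.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $\mathcal E$ denote the event and $\rho$ its probability. In the complex case, the density of $z$ is at most $1/\pi$, so $\Prob(|z-\zeta_i|<1/t)\le t^{-2}$. This gives
\[
 s\rho\le\sum_{i=1}^m\Ex\Big[\frac{\mathbf 1_{\mathcal E}}{|z-\zeta_i|}\Big]\le m\int_0^\infty\min\{\rho,t^{-2}\}\,\mathrm dt=2m\sqrt\rho .
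\]
In the real case, $\mathcal E$ implies $|z-\operatorname{Re}\zeta_i|\le m/s$ for some $i$, and a union bound gives $\rho\le m\cdot(2m/s)/\sqrt{2\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
Set $g(u):=\nabla f(u)/f(u)$ and consider the complex case first. For a fixed unit vector $a$, write $u=u_\perp+za$ with $u_\perp$ orthogonal to $a$. The scalar $z$ is standard Gaussian and independent of $u_\perp$. For almost every $u_\perp$, neither $f_1$ nor $f_2$ vanishes identically on the line $u_\perp+\C a$. On this line, $a^Tg(u)$ is the logarithmic derivative of a rational function of $z$, and hence a sum of at most $m$ terms $\pm1/(z-\zeta_i)$. By Lemma~\ref{l:line},
\begin{equation}\label{eq:direction}
 \Prob(|a^Tg(u)|\ge s)\le4m^2/s^2 .
\end{equation}
This remains true if $a$ is uniformly distributed on the unit sphere and independent of $u$. For fixed $g\ne0$ and $d\geq2$, the ratio $|a^Tg|^2/\|g\|^2$ then has the distribution $\mathrm{Beta}(1,d-1)$, so it is at least $1/d$ with probability $(1-1/d)^{d-1}\ge1/e$. For $d=1$ the ratio equals one. Together with~\eqref{eq:direction}, we obtain
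\[
 \Prob(\|g(u)\|\ge s)\le e\,\Prob\big(|a^Tg(u)|\ge s/\sqrt d\big)\le4e\,dm^2/s^2 .
\]
Finally, $\cond_f(u)=\|u\|\|g(u)\|$ depends only on $u/\|u\|$ and is therefore independent of $\|u\|$. Markov's inequality gives $\Prob(\|u\|^2\le2d)\ge1/2$ and, in turn,
\begin{equation}\label{eq:radial}
 \Prob(\cond_f(u)\ge t)\le2\,\Prob\big(\|g(u)\|\ge t/\sqrt{2d}\big)\le16e\,d^2m^2/t^2 .
\end{equation}
This proves the claim because $16e<44<7^2$.

In the real case, the right-hand side of~\eqref{eq:direction} becomes $0.8\,m^2/s$. For $a$ uniform on the real sphere, $\Ex a_1^2=1/d$ and $\Ex a_1^4\le3/d^2$. The Paley--Zygmund inequality thus shows that $|a^Tg|\ge\|g\|/(2\sqrt d)$ with probability at least $3/16$. Hence $\Prob(\|g(u)\|\ge s)\le8.6\sqrt d\,m^2/s$. The first inequality in~\eqref{eq:radial} is unchanged, and $2\sqrt2\cdot8.6<25$.
\end{proof}

\subsection{Bounds for the error and the residual}

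From now on, $w$ is a complex standard Gaussian vector, or $A,b$ are real and $w$ is a real standard Gaussian vector. We set
\begin{equation}\label{eq:C}
 C_k(\delta):=\begin{cases}7(2k+1)^2/\sqrt\delta&\text{if $w$ is complex},\\ 25(2k+1)^3/\delta&\text{if $w$ is real}.\end{cases}
\end{equation}
The following inequality is the central step. It holds for \emph{every} invertible matrix.

\begin{proposition}\label{p:key}
Let $\tilde r_0,v$ be as in~\eqref{eq:choices}, $1\le k<\nu$, and $0<\delta<1$. With probability at least $1-\delta$,
\begin{equation}\label{eq:key}
 \|\pi_k(A)^2v\|\le C_k(\delta)\,\|q(A)\pi_k(A)v\|\qquad\text{for all }q\in\Pol_k .
\end{equation}
\end{proposition}
\begin{proof}
In Section~\ref{sec:schur}, take $j=0$ and let $Q$ be an orthonormal basis of $\spn\{v,\dots,A^{2k}v\}$, so that $d\le2k+1$. Because $q(A)\pi_k(A)v$ lies in this space, Lemma~\ref{l:schur} gives
\[
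 |h(u)|=|u^TQ^*q(A)\pi_k(A)v|\le\|u\|\,\|q(A)\pi_k(A)v\| .
\]
Using the lemma once more, we conclude that
\[
 \|\pi_k(A)^2v\|=\|\nabla h(u)\|=\cond_h(u)\frac{|h(u)|}{\|u\|}\le\cond_h(u)\,\|q(A)\pi_k(A)v\| .
\]
Theorem~\ref{t:weak} with $m=2k+1$ shows that $\cond_h(u)<C_k(\delta)$ with probability at least $1-\delta$.
\end{proof}

We can now establish the convergence bound announced in (C1).

\begin{theorem}\label{t:main}
Let $A=X\Lambda X^{-1}$ be invertible with $\Lambda$ diagonal, and let $b\ne0$ be arbitrary. For either shadow vector in~\eqref{eq:choices}, BiCG almost surely reaches the solution without breakdown. For every $k\ge1$ and $0<\delta<1$, each of the bounds
\begin{align}
 \|x-x_k\|&\le C_k(\delta)\,\kappa(X)^2\,M_k(\Lambda(A))\,\|x\| &&\text{for }\tilde r_0=w,\label{eq:error}\\
 \|r_k\|&\le C_k(\delta)\,\kappa(X)^2\,M_k(\Lambda(A))\,\|b\| &&\text{for }\tilde r_0=A^*w,\label{eq:residual}
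\end{align}
holds with probability at least $1-\delta$. For CGS, the same statements hold with the factor $C_k(\delta)^2\kappa(X)^3M_k(\Lambda(A))^2$ in front of $\|x\|$ and $\|b\|$.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{l:generic}, and there is nothing more to prove for $k\ge\nu$. Let $k<\nu$ and assume that~\eqref{eq:key} holds. We abbreviate $C=C_k(\delta)$, $\kappa=\kappa(X)$, $M=M_k(\Lambda(A))$, $\pi=\pi_k$, and choose $q\in\Pol_k$ with $\|q(\Lambda)\|=M$. In terms of $y=X^{-1}v$, inequality~\eqref{eq:key} implies
\begin{equation}\label{eq:loop1}
 \|\pi(\Lambda)^2y\|\le C\kappa\,\|q(\Lambda)\pi(\Lambda)y\|\le C\kappa M\,\|\pi(\Lambda)y\| .
\end{equation}
On the other hand, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:loop2}
 \|\pi(\Lambda)y\|^2=\sum_{i=1}^n|\pi(\lambda_i)^2y_i|\,|y_i|\le\|\pi(\Lambda)^2y\|\,\|y\| .
\end{equation}
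Inserting~\eqref{eq:loop1} into~\eqref{eq:loop2} shows that $\|\pi(\Lambda)y\|\le C\kappa M\|y\|$. Inserting this back into~\eqref{eq:loop1} shows that $\|\pi(\Lambda)^2y\|\le(C\kappa M)^2\|y\|$. Returning to the original basis costs another factor $\kappa$:
\[
 \|\pi(A)v\|\le C\kappa^2M\|v\|,\qquad \|\pi(A)^2v\|\le C^2\kappa^3M^2\|v\| .
\]
In view of~\eqref{eq:bicgpoly} and~\eqref{eq:choices}, these are the claimed bounds.
\end{proof}

For normal $A$, no Krylov subspace method can guarantee a relative residual below $M_k(\Lambda(A))$ for all $b$. Thus,~\eqref{eq:residual} is optimal up to the factor $C_k(\delta)$. In the complex case, the dependence of this factor on $\delta$ cannot be improved, by Example~\ref{e:two}. If $M_k(\Lambda(A))$ decays geometrically, the factor delays convergence by a number of steps that is only logarithmic in $k/\delta$.

\begin{remark}\label{r:allk}
Because $\sum_{k\ge1}\frac1{k(k+1)}=1$, each bound of Theorem~\ref{t:main} holds for all $k$ simultaneously, with probability at least $1-\delta$, if $C_k(\delta)$ is replaced by $C_k\big(\frac{\delta}{k(k+1)}\big)$. Moreover, QMR without look-ahead and with normalized Lanczos vectors satisfies $\|r_k^{\mathrm{QMR}}\|\le\sqrt{k+1}\,\min_{j\le k}\|r_j\|$ for the same shadow vector~\cite{CullumGreenbaum}. It therefore inherits~\eqref{eq:residual} with an additional factor $\sqrt{k+1}$.
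\end{remark}

\subsection{Comparison with GMRES and near breakdowns}\label{sec:comparison}

To compare BiCG with GMRES for a particular right-hand side, we define
\[
 \theta(A,b):=\min_{\lambda\in\Lambda(A)}\max\Big\{\frac{|y^*b|}{\|b\|}:\ y^*A=\lambda y^*,\ \|y\|=1\Big\}.
\]
Since $y^*p(A)b=p(\lambda)y^*b$ for a left eigenvector $y$, every polynomial $p$ satisfies
\begin{equation}\label{eq:theta}
 \|p(A)b\|\ge\theta(A,b)\,\|b\|\max_{\lambda\in\Lambda(A)}|p(\lambda)| .
\end{equation}
Applying this to the GMRES polynomial and using~\eqref{eq:residual} gives the following result.

\begin{corollary}\label{c:gmres}
In the setting of Theorem~\ref{t:main}, let $\theta(A,b)>0$ and $\tilde r_0=A^*w$. With probability at least $1-\delta$,
\[
 \|r_k\|\le\frac{C_k(\delta)\,\kappa(X)^2}{\theta(A,b)}\,\|r_k^{\mathrm{GMRES}}\| .
\]
\end{corollary}

The quantity $\theta$ is rarely very small. Let $n\ge2$ and let $a$ be uniformly distributed on the unit sphere of $\C^n$. For a unit vector $y$, the density of $y^*a$ is at most $(n-1)/\pi$, so that
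\begin{equation}\label{eq:sphere}
 \Prob(|c+y^*a|\le t)\le(n-1)t^2\qquad\text{for all }c\in\C,\ t>0.
\end{equation}
A union bound over the eigenvalues shows that $\theta(A,a)\ge\sqrt\delta/n$ with probability at least $1-\delta$.

We next turn to the two-sided Lanczos process with starting vectors $b$ and $w$. For $0\le k<\nu$, it generates the biorthogonal vectors $v_k=\varphi_k(A)b$ and $w_k=\varphi_k(A)^*w$, where $\varphi_k$ is monic of degree $k$ and $w^*A^i\varphi_k(A)b=0$ for $i<k$. A \emph{near breakdown} occurs if
\[
 c_k:=\frac{|w_k^*v_k|}{\|w_k\|\,\|v_k\|}
\]
is tiny. This is the reason for look-ahead strategies, and a main obstacle to reducing a general matrix to tridiagonal form~\cite{Parlett}.

\begin{theorem}\label{t:lanczos}
Let $A$ be as in Theorem~\ref{t:main}, $\theta=\theta(A,b)>0$, and let $w$ be a complex standard Gaussian vector. Let $V$ have the columns $v_k/\|v_k\|$, $0\le k<\nu$. With probability at least $1-\delta$,
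\[
 \min_{0\le k<\nu}c_k\ge\frac{\theta\sqrt\delta}{14\,n^{5/2}\kappa(X)^2},\qquad
 \frac{\sigma_{\max}(V)}{\sigma_{\min}(V)}\le\frac{14\,n^{7/2}\kappa(X)^2}{\theta\sqrt\delta}.
\]
\end{theorem}
\begin{proof}
We apply Lemma~\ref{l:schur} with $v=b$, $j=k$, $Q=I$, and $p=q=\varphi_k$. This gives $h=w_k^*v_k$ and $\cond_h=\|w\|\|\varphi_k(A)^2b\|/|w_k^*v_k|$. By~\eqref{eq:theta} for the polynomial $\varphi_k^2$,
\[
 \|w_k\|\|v_k\|\le\kappa(X)^2\|w\|\|b\|\max_{\lambda\in\Lambda(A)}|\varphi_k(\lambda)|^2\le\frac{\kappa(X)^2}{\theta}\,\|w\|\,\|\varphi_k(A)^2b\| .
\]
Hence $1/c_k\le\kappa(X)^2\cond_h/\theta$. Theorem~\ref{t:weak}, with $d=n$, $m=2n$, and $\delta/n$ in place of $\delta$, proves the first bound by a union bound over $k$. If $W$ has the columns $w_k/\|w_k\|$, then $W^*V$ is diagonal with entries of modulus $c_k$. The second bound thus follows from $\sigma_{\min}(V)\ge\min_kc_k/\|W\|$ and $\|V\|,\|W\|\le\sqrt n$.
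\end{proof}

\section{Linear systems with arbitrary matrices}

Theorem~\ref{t:main} gives no information if $A$ is defective, and little if $\kappa(X)$ is exponentially large. Following~\cite{KressnerSainGlibic}, we leave the solver unchanged and apply it to a randomly perturbed problem. The perturbation must be cheap to store and to apply, or the advantage of a short recurrence is lost.

\subsection{Diagonal perturbations of complex symmetric matrices}\label{sec:diagonal}

A dense Gaussian perturbation of relative size $\varepsilon$ reduces the eigenvector condition number of any matrix to $O(n^{3/2}/\varepsilon)$~\cite{BKMS}, and polynomial bounds can also be achieved deterministically in nearly cubic time~\cite{Colbrook}. Shah, Srivastava, and Zeng~\cite{SSZ} obtain polynomial bounds by perturbing $n^{1+\alpha}$ entries, and quasi-polynomial bounds by perturbing $O(n\log^6n)$ entries. They use the latter to analyze GMRES. Perturbing only the diagonal is not sufficient in general, as a Jordan block shows. It does suffice for complex symmetric matrices, and it even gives the same order as a dense perturbation. The proof combines the area argument from~\cite{BKMS} with averaging over a single diagonal entry, as in Wegner's estimate~\cite{Wegner}.

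\begin{proposition}\label{p:diagonal}
Let $S=S^T\in\C^{N\times N}$, $\varepsilon>0$, and $B=S+\varepsilon\diag(g_1,\dots,g_N)$, where the $g_i$ are independent and uniformly distributed on the unit disc. Then $B$ almost surely has simple eigenvalues, and its matrix $X$ of unit eigenvectors satisfies
\[
 \Ex\,\kappa(X)^2\le N^3(\|S\|+\varepsilon)^2/\varepsilon^2 .
\]
\end{proposition}
\begin{proof}
The discriminant of the characteristic polynomial of $B$ is a polynomial in $g_1,\dots,g_N$. By Gershgorin's theorem, it is nonzero for widely spaced values of these variables. Thus, the eigenvalues $\lambda_1,\dots,\lambda_N$ are almost surely simple. Because $B=B^T$, the spectral projector belonging to an eigenvector $y_j$ is $\Pi_j=y_jy_j^T/(y_j^Ty_j)$. Its norm can be read off from its diagonal:
\[
 \|\Pi_j\|=\frac{\|y_j\|^2}{|y_j^Ty_j|}=\sum_{i=1}^N|(\Pi_j)_{ii}| .
\]
The rows of $X^{-1}$ have the norms $\|\Pi_j\|$. Consequently,
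\begin{equation}\label{eq:kappa}
 \kappa(X)^2\le\|X\|_F^2\|X^{-1}\|_F^2=N\sum_{j=1}^N\|\Pi_j\|^2\le N^2\sum_{i=1}^N\sum_{j=1}^N|(\Pi_j)_{ii}|^2 .
\end{equation}
Fix $i$ and consider $G(z):=\big((zI-B)^{-1}\big)_{ii}=\sum_j(\Pi_j)_{ii}/(z-\lambda_j)$. For fixed $z$, Cramer's rule writes $1/G(z)$ almost surely as a quotient of two nested determinants. This quotient equals $c-\varepsilon g_i$ with $c$ independent of $g_i$, and therefore $\Prob(|G(z)|>t)\le(\varepsilon t)^{-2}$. For any $R>\|S\|+\varepsilon$, Fubini's theorem gives
\[
 \Ex\big[t^2\area\{z:\ |z|<R,\ |G(z)|>t\}\big]\le\pi R^2/\varepsilon^2 .
\]
All $\lambda_j$ lie in the open disc of radius $R$. As $t\to\infty$, the set $\{|G|>t\}$ consists asymptotically of discs of radii $|(\Pi_j)_{ii}|/t$ around the $\lambda_j$, so the quantity in brackets tends to $\pi\sum_j|(\Pi_j)_{ii}|^2$. Fatou's lemma yields $\Ex\sum_j|(\Pi_j)_{ii}|^2\le R^2/\varepsilon^2$. It remains to insert this into~\eqref{eq:kappa} and to let $R$ decrease to $\|S\|+\varepsilon$.
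\end{proof}

To benefit from this result for a general $A$, we use the known fact that $\diag(A,A^T)$ is unitarily similar to a complex symmetric matrix; see, e.g.,~\cite{GarciaTener}. Explicitly,
\[
 U=\frac1{\sqrt2}\begin{bmatrix}I&\mathrm iI\\I&-\mathrm iI\end{bmatrix},\qquad
 S:=U^*\begin{bmatrix}A&0\\0&A^T\end{bmatrix}U=\frac12\begin{bmatrix}A+A^T&\mathrm i(A-A^T)\\ \mathrm i(A^T-A)&A+A^T\end{bmatrix}=S^T .
\]
Adding $\varepsilon\diag(D_1,D_2)$ to $S$, with diagonal $n\times n$ matrices $D_1,D_2$, and transforming back gives
\begin{equation}\label{eq:Ahat}
 \hat A=\begin{bmatrix}A&0\\0&A^T\end{bmatrix}+\frac\varepsilon2\begin{bmatrix}D_1+D_2&D_1-D_2\\D_1-D_2&D_1+D_2\end{bmatrix}.
\end{equation}
The doubling does not enlarge the pseudospectrum $\Lambda_\varepsilon(A):=\{z:\sigma_{\min}(zI-A)\le\varepsilon\}$, because $zI-A$ and $zI-A^T$ have the same singular values.

\subsection{Algorithm for arbitrary matrices}

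These observations lead to Algorithm~\ref{a:general}, in which $A$ is assumed to be scaled such that $\|A\|\le1$. One step needs four products with $A$, its transpose, or their conjugates, and $O(n)$ further operations. Apart from $A$, the storage is $O(n)$. No spectral information is used other than for choosing $\varepsilon$.

\begin{algorithm}[H]
\caption{BiCG for a randomly perturbed doubled system}\label{a:general}
\begin{algorithmic}[1]
\REQUIRE Invertible matrix $A$ with $\|A\|\le1$, right-hand side $b$, $0<\varepsilon\le\sigma_{\min}(A)/4$
\STATE Draw the diagonal entries of $D_1,D_2$ independently and uniformly from the unit disc
\STATE Define $\hat A$ by~\eqref{eq:Ahat} and set $\hat b=[b^T,0]^T\in\C^{2n}$
\STATE Draw a complex standard Gaussian vector $w\in\C^{2n}$
\STATE Apply Algorithm~\ref{a:bicg} to $\hat A,\hat b,\hat A^*w$, giving iterates $\hat x_k$ and residuals $\hat r_k$
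\RETURN $x_k=\hat x_k(1:n)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:general}
Let $A,b,\varepsilon$ be any admissible input of Algorithm~\ref{a:general}, and let $0<\delta<1$.
\begin{enumerate}
\item[(a)] With probability at least $1-\delta$, it holds for all $k\ge1$ that
\begin{align}
 \|\hat r_k\|&\le\frac{125\,n^3(2k+1)^3}{\varepsilon^2\delta^{3/2}}\,M_k(\Lambda_\varepsilon(A))\,\|b\|,\label{eq:pseudo}\\
 \|b-Ax_k\|&\le\frac43\|\hat r_k\|+\frac{4\varepsilon}{3\sigma_{\min}(A)}\|b\| .\label{eq:original}
\end{align}
\item[(b)] Suppose that $\varepsilon\|b\|a$ is added to $\hat b$ in line 2, where $a$ is drawn independently and uniformly from the unit sphere of $\C^{2n}$. With probability at least $1-2\delta$, it holds for all $k\ge1$ that
\[
 \|\hat r_k\|\le\frac{313\,n^4(2k+1)^3}{\varepsilon^3\delta^2}\,\min_{q\in\Pol_k}\|q(\hat A)\hat b\| ,
\]
that is, the residual is within a polynomial factor of the GMRES residual for the same perturbed system.
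\end{enumerate}
\end{theorem}
\begin{proof}
The perturbation in~\eqref{eq:Ahat} has norm at most $\varepsilon$. Hence $\Lambda(\hat A)\subset\Lambda_\varepsilon(A)$ and $\sigma_{\min}(\hat A)\ge\frac34\sigma_{\min}(A)$. We apply Proposition~\ref{p:diagonal} with $N=2n$ and $\|S\|+\varepsilon\le5/4$. By Markov's inequality, with probability at least $1-\delta/2$ the matrix $\hat A$ has an eigenvector matrix $X$ with
\[
 \kappa(X)^2\le25\,n^3/(\varepsilon^2\delta).
\]
We now condition on $\hat A,\hat b$ and use Theorem~\ref{t:main} and Remark~\ref{r:allk} with $\delta/2$ in place of $\delta$. Since $C_k\big(\frac{\delta}{2k(k+1)}\big)\le5(2k+1)^3/\sqrt\delta$, we obtain with total probability at least $1-\delta$ that
\begin{equation}\label{eq:both}
 \|\hat r_k\|\le\frac{125\,n^3(2k+1)^3}{\varepsilon^2\delta^{3/2}}\,M_k(\Lambda(\hat A))\,\|\hat b\|\qquad\text{for all }k\ge1 .
\end{equation}
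This proves~\eqref{eq:pseudo}. The first block row of $\hat r_k=\hat b-\hat A\hat x_k$ shows that $\|b-Ax_k\|\le\|\hat r_k\|+\varepsilon\|\hat x_k\|$. Combined with
\[
 \|\hat x_k\|\le\frac{4(\|b\|+\|\hat r_k\|)}{3\sigma_{\min}(A)}
\]
and $\varepsilon\le\sigma_{\min}(A)/4$, this gives~\eqref{eq:original}.

For (b), inequality~\eqref{eq:both} remains valid for the perturbed vector $\hat b$, which satisfies $\|\hat b\|\le\frac54\|b\|$. By~\eqref{eq:sphere} in dimension $2n$ and a union bound, with probability at least $1-\delta$ all unit left eigenvectors $y$ of $\hat A$ satisfy $|y^*\hat b|\ge\varepsilon\|b\|\sqrt\delta/(2n)$. Then $\theta(\hat A,\hat b)\ge2\varepsilon\sqrt\delta/(5n)$, and the claim follows from~\eqref{eq:theta} and~\eqref{eq:both}.
\end{proof}

The pseudospectral bound for GMRES~\cite{TrefethenEmbree} has the same form as~\eqref{eq:pseudo}, with the prefactor $L/(2\pi\varepsilon)$, where $L$ is the length of the boundary of $\Lambda_\varepsilon(A)$.

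\begin{remark}[Restarting]\label{r:restart}
The attainable accuracy is not limited by $\varepsilon$. By~\eqref{eq:original}, the residual of the original system has been halved as soon as $\|\hat r_k\|\le\|b\|/8$. Restarting from this residual with new random numbers therefore gives a relative residual $\tau$ after at most $\lceil\log_2(1/\tau)\rceil$ cycles, with $\varepsilon$ fixed.
\end{remark}

\section{Examples}\label{sec:examples}

The following two examples are worked out analytically. The first one explains why a quantity like $\theta$ has to appear in Corollary~\ref{c:gmres}, and the second one illustrates Theorem~\ref{t:general}.

\paragraph{Example 1.}
Let $A=\diag(\lambda_1,\lambda_2,\lambda_3)=\diag(1,1+\eta,2)$ and $b=[1,1,\eta^{3/2}]^T$ with $0<\eta<1$. The polynomial $(1-z)(1-z/(1+\eta))$ shows that $\|r_2^{\mathrm{GMRES}}\|\le\eta^{3/2}$. For BiCG, fix $w$ with $w_1w_2w_3(w_1+w_2)\neq0$, take either shadow vector from~\eqref{eq:choices}, and set $\gamma_j=\overline{(\tilde r_0)_j}\,b_j$ and $\omega(z)=\prod_j(z-\lambda_j)$. The two orthogonality conditions on $\pi_2$ imply $\gamma_j\pi_2(\lambda_j)=c/\omega'(\lambda_j)$ for some $c$. Lagrange interpolation turns the condition $\pi_2(0)=1$ into
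\[
 \frac1c=-\omega(0)\sum_{j=1}^3\frac1{\lambda_j\gamma_j\,\omega'(\lambda_j)^2}
 =\frac2{\eta^2}\Big(\frac1{\overline w_1}+\frac1{\overline w_2}+o(1)\Big),\qquad\eta\to0 .
\]
The first entry of $r_2$ equals $c/(\overline w_1\eta)$ and is of exact order $\eta$. Thus, for almost every $w$, the ratio $\|r_2\|/\|r_2^{\mathrm{GMRES}}\|$ grows at least like $\eta^{-1/2}$, although $A$ is positive definite.

\paragraph{Example 2.}
Let $J$ be a nilpotent Jordan block of size $n/2\ge2$ and $A=\frac15\diag(4I+J,-4I+J)$. This matrix is defective and its field of values contains zero. It satisfies $\|A\|\le1$ and $\sigma_{\min}(A)\ge3/5$. For $\varepsilon=1/20$, the set $\Lambda_\varepsilon(A)$ is contained in the two discs of radius $1/4$ around $\pm4/5$, on which $|1-25z^2/16|\le3/4$. Hence $M_{2j}(\Lambda_\varepsilon(A))\le(3/4)^j$. By Theorem~\ref{t:general} and Remark~\ref{r:restart}, Algorithm~\ref{a:general} halves the residual for any $b$ within $O(\log(n/\delta))$ steps, with probability at least $1-\delta$.

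\section{Conclusion}

A single Gaussian shadow vector is enough for BiCG, CGS, and QMR to satisfy the min-max bound known from GMRES, up to a polynomial in $k$, $1/\delta$, and $\kappa(X)$. A perturbation with $O(n)$ nonzero entries extends the result for BiCG to all invertible matrices, with the pseudospectrum in place of the spectrum. In this sense, short recurrences for near-optimal approximations do exist. We have not optimized the exponents, and we do not know whether $\kappa(X)^2$ can be replaced by $\kappa(X)$ in Theorem~\ref{t:main}. The effect of roundoff error and the extension to BiCGSTAB and IDR($s$) remain open.

\end{document}
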